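\documentclass[10pt, a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}[1]{X^{\mathbf{#1}}}
\DeclareMathOperator{\ini}{in}

\title[A short proof of a criterion for indispensability]{A short proof of the
Gr\"obner basis criterion for indispensable binomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ojeda and Vigneron-Tenorio, the indispensable binomials of a
semigroup ideal in $r$ variables are those common to $r$ reduced reverse
lexicographic Gr\"obner bases. We prove this directly from the definitions,
with no case analysis and no structure theory of minimal generators. The same
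proof shows that the number of bases can be taken to be at most twice the rank
of the lattice of relations.
\end{abstract}

\maketitle

\section*{Introduction}

The relations among the generators of a commutative semigroup
$\A = \mathbf{a}_1 \mathbb{N} + \ldots + \mathbf{a}_r \mathbb{N}$ are recorded
by its semigroup ideal $I_\A \subset \Bbbk[X_1, \ldots, X_r]$ (our hypotheses
on $\A$ are listed in Section \ref{Sect Prel}). This ideal may have many
minimal systems of binomial generators. The binomials that occur in all of
them are called indispensable, and the minimal system is unique precisely when
they generate $I_\A$. Uniqueness is of interest in Algebraic Statistics, where
such systems serve as Markov bases (\cite{Diaconis, Takemura}).

Several ways of recognizing indispensable binomials are known. H.~Ohsugi and
T.~Hibi identified them with the common elements of all the lexicographic
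reduced Gr\"obner bases (Theorem 2.4 in \cite{Ohsugi}), and S.~Aoki,
A.~Takemura and R.~Yoshida obtained an analogue for monomials in \cite{Aoki}.
Descriptions by means of graphs and simplicial complexes appear in \cite{CKT}
and \cite{OV}, and an algorithm that avoids Gr\"obner bases is given in
\cite{CTV}. Our subject is Theorem 13 in \cite{OV}, where I.~Ojeda and
A.~Vigneron-Tenorio replace the $r!$ lexicographic orders by $r$ degree
reverse lexicographic ones, each variable being lowest once.

The only earlier proof of that theorem known to us is the original one. It
first shows that a binomial common to the $r$ bases has coprime monomials. It
then excludes a third monomial of the same degree, by splitting that monomial
into three factors and examining three cases. Finally, it passes from this
information to systems of generators through Corollary 7 in \cite{OV}, which
is derived there from a result of S.~Eliahou (\cite{Eliahou}).

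Our proof needs none of these stages. Given a binomial $\X{u} - \X{v}$ common
to the $r$ bases and any system of binomial generators, we take a generator
with a monomial dividing $\X{u}$. One of the bases forces that monomial to be
$\X{u}$, and the same reasoning, repeated after cancelling a variable, forces
the other monomial to be $\X{v}$. The first step is not new: for lexicographic
orders it is the argument at the end of Section 3 in \cite{Aoki}, where it is
attributed to \cite{Ohsugi}. Cancelling a common factor to contradict
reducedness is also a device used in \cite{OV}. What we add is that the order
chosen in the first step supplies the variable to be cancelled in the second.

For completeness, Section \ref{Sect Comb} derives the other theorem of
\cite{OV}, a combinatorial criterion, without Eliahou's result
(Theorem \ref{Th Comb}). Section \ref{Sect GB}, which is independent of
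Section \ref{Sect Comb}, contains the proof of the main theorem
(Theorem \ref{Th GB}) and the reduction in the number of bases
(Corollary \ref{Cor Few}). The last section works out an example.

\section{Preliminaries: Semigroup ideals and reduced bases}\label{Sect Prel}

Throughout, $\A$ is a commutative cancellative semigroup with zero, generated
by nonzero elements $\mathbf{a}_1, \ldots, \mathbf{a}_r$ and satisfying
$\A \cap (-\A) = \{0\}$ in its group of differences $G(\A)$. We allow $G(\A)$
to have torsion. The lattice of relations
$$\ker(\A) = \Big\{\mathbf{z} \in \mathbb{Z}^r \ \Big|\
\sum_i z_i \mathbf{a}_i = 0 \Big\}$$
meets $\mathbb{N}^r$ only in $0$. Hence, by Farkas' lemma, it is orthogonal to
a vector $(d_1, \ldots, d_r)$ of positive integers. As in \cite{OV}, we fix
any such vector.

Let $\Bbbk$ be a field and $R = \Bbbk[X_1, \ldots, X_r]$. The $\A$-degree of
$\X{u} = X_1^{u_1} \cdots X_r^{u_r}$ is $\sum_i u_i \mathbf{a}_i$, and
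$M_\mathbf{a}$ stands for the set of monomials of $\A$-degree $\mathbf{a}$.
The ideal $I_\A$ is the kernel of the map
$R \to \Bbbk[\A],\ X_i \mapsto \mathbf{t}^{\mathbf{a}_i}$, onto the semigroup
algebra. In other words, a polynomial lies in $I_\A$ exactly when its
coefficients in each $\A$-degree add up to zero. Thus $I_\A$ contains no
monomial, its binomials are the scalar multiples of differences of two
monomials of equal $\A$-degree, and these span $I_\A$. Binomials are always
understood to be nonzero.

\begin{definition}
A binomial $f \in I_\A$ is indispensable if each system of binomial generators
of $I_\A$ contains a nonzero scalar multiple of $f$. The $\A$-degree of $f$ is
then called indispensable too.
\end{definition}

In \cite{OV} the same requirement is also stated for all systems of
$\A$-homogeneous generators. Theorem \ref{Th GB} covers both versions.

For a term order $\prec$, the reduced Gr\"obner basis $\G$ of $I_\A$ consists
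of monic polynomials whose initial monomials are the minimal generators of the
initial ideal $\ini_\prec(I_\A)$, and whose other monomials lie outside
$\ini_\prec(I_\A)$. It generates $I_\A$ (see, e.g., Chapter 1 in
\cite{Sturmfels}).

Let us recall why $\G$ consists of differences of two monomials. If
$g \in \G$ has initial monomial $\X{p}$, then $g$ has another monomial $\X{q}$
of the same $\A$-degree. The element $g - (\X{p} - \X{q})$ of $I_\A$ has no
monomial in $\ini_\prec(I_\A)$, so it is zero.

\section{Combinatorial criteria for indispensability}\label{Sect Comb}

The following description is well known (see \cite{Takemura}, \cite{CKT} and
Corollary 7 in \cite{OV}). We include a direct proof.

\begin{proposition}\label{Prop Fiber}
A binomial $f = \X{u} - \X{v} \in I_\A$ of $\A$-degree $\mathbf{b}$ is
indispensable if, and only if, $M_\mathbf{b} = \{\X{u}, \X{v}\}$ and
$\gcd(\X{u}, \X{v}) = 1$.
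\end{proposition}

\begin{proof}
If $M_\mathbf{b}$ has a third element $\X{w}$, then
$f = (\X{u} - \X{w}) + (\X{w} - \X{v})$. If $X_i$ divides $f$, then
$f/X_i \in I_\A$. In both cases, the differences of monomials in $I_\A$ other
than $\pm f$ generate $I_\A$, so $f$ is not indispensable.

Now assume the two conditions. In any system of binomial generators, some
element $g$ has a monomial dividing $\X{u}$, say with quotient $\X{z}$. Then
$\X{z} g \in I_\A$ has $\A$-degree $\mathbf{b}$, so it is a nonzero scalar
multiple of $f$. Coprimality gives $\X{z} = 1$.
\end{proof}

Eliahou's simplicial complex $\nabla_\mathbf{a}$ has as faces the subsets of
$M_\mathbf{a}$ whose greatest common divisor is not $1$. The next statement is
Theorem 8 in \cite{OV}, and its deduction from the proposition is essentially
the one given there.

\begin{theorem}\label{Th Comb}
Let $\mathbf{a}, \mathbf{b} \in \A$ with
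$\mathbf{a} - \mathbf{b} \in \A \setminus \{0\}$. Then $\mathbf{b}$ is
indispensable if, and only if, $\nabla_\mathbf{a}$ has an edge
$\{\X{u}, \X{v}\}$ whose greatest common divisor $\X{z}$ has $\A$-degree
$\mathbf{a} - \mathbf{b}$ and differs from that of each $2$-dimensional face
containing the edge. The indispensable binomial of $\A$-degree $\mathbf{b}$ is
then $(\X{u} - \X{v})/\X{z}$.
\end{theorem}

\begin{proof}
The set $M_{\mathbf{a} - \mathbf{b}}$ is nonempty and does not contain $1$.
Multiplication by any $\X{z} \in M_{\mathbf{a} - \mathbf{b}}$ maps
$M_\mathbf{b}$ bijectively onto the set of multiples of $\X{z}$ in
$M_\mathbf{a}$. The condition in the statement says that, for some such
$\X{z}$, there are exactly two of these multiples and their greatest common
divisor is $\X{z}$. This means that $M_\mathbf{b}$ consists of two coprime
monomials, and Proposition \ref{Prop Fiber} applies.
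\end{proof}

\section{Indispensability and reverse lexicographic orders}\label{Sect GB}

We use the orders of Definition 12 in \cite{OV}.

\begin{definition}
A term order is degree reverse lexicographic with lowest variable $X_i$ if it
compares monomials $\X{u}$ first by $\sum_k d_k u_k$ and then by $-u_i$. No
condition is placed on how the remaining ties are broken.
\end{definition}

For each $i \in \{1, \ldots, r\}$, let $\prec_i$ be any such order. Write
$\G_i$ for the corresponding reduced Gr\"obner basis of $I_\A$, and
$N_i = \ini_{\prec_i}(I_\A)$. Two monomials $\X{p}$ and $\X{q}$ of the same
$\A$-degree satisfy $\sum_k d_k p_k = \sum_k d_k q_k$, and therefore
\begin{align}
\mathbf{p} \neq \mathbf{q} \ &\Longrightarrow\ p_i < q_i \text{ for some } i,
\label{ecu index}\\
p_i < q_i \ &\Longrightarrow\ \X{p} = \ini_{\prec_i}(\X{p} - \X{q}) \in N_i.
\label{ecu initial}
\end{align}

\begin{theorem}[Ojeda and Vigneron-Tenorio]\label{Th GB}
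For a binomial $f = \X{u} - \X{v} \in I_\A$, the following are equivalent:
\begin{itemize}
\item[(a)] $f$ is indispensable.
\item[(b)] For each $i \in \{1, \ldots, r\}$, either $f$ or $-f$ belongs to
$\G_i$.
\item[(c)] Each system of $\A$-homogeneous generators of $I_\A$ contains a
nonzero scalar multiple of $f$.
\end{itemize}
\end{theorem}

\begin{proof}
Binomials in $I_\A$ are $\A$-homogeneous, and each $\G_i$ is a system of
generators made of differences of two monomials. So
(c) $\Rightarrow$ (a) $\Rightarrow$ (b).

Assume (b). Since the bases are reduced,
\begin{equation}\label{ecu reduced}
\text{no $N_i$ contains both $\X{u}$ and $\X{v}$, or a proper divisor of either.}
\end{equation}
Take a system of $\A$-homogeneous generators. As $f$ is a combination of them,
one of them, $g$, has a monomial $\X{p}$ dividing $\X{u}$. Let $\X{q}$ be any
other monomial of $g$ (there is one, since $I_\A$ contains no monomial).

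By \eqref{ecu index}, choose $i$ with $p_i < q_i$. Then $\X{p} \in N_i$ by
\eqref{ecu initial}, so \eqref{ecu reduced} gives $\mathbf{p} = \mathbf{u}$
and $\X{v} \notin N_i$.

In particular, $\X{v}$ and $\X{q}$ have the same $\A$-degree, and
\eqref{ecu initial} yields $v_i \geq q_i > 0$. Hence $\X{v}/X_i$ and
$\X{q}/X_i$ are monomials of the same $\A$-degree. If they were different,
\eqref{ecu index} and \eqref{ecu initial} would put $\X{v}/X_i$ in some $N_j$,
contrary to \eqref{ecu reduced}. So $\mathbf{q} = \mathbf{v}$.

Thus the only monomials of $g \in I_\A$ are $\X{u}$ and $\X{v}$, and $g$ is a
nonzero scalar multiple of $f$.
\end{proof}

Both indices in this proof come from \eqref{ecu index}, so we only need enough
orders for \eqref{ecu index} to hold. Let us call
$J \subseteq \{1, \ldots, r\}$ \emph{separating} if each nonzero
$\mathbf{z} \in \ker(\A)$ has $z_j > 0$ for some $j \in J$.

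\begin{corollary}\label{Cor Few}
Let $J$ be separating. A binomial $f = \X{u} - \X{v} \in I_\A$ is
indispensable if, and only if, $f$ or $-f$ belongs to $\G_j$ for each
$j \in J$. Moreover, there is a separating set with at most $2c$ elements,
where $c$ is the rank of $\ker(\A)$.
\end{corollary}

\begin{proof}
Taking $\mathbf{z} = \mathbf{q} - \mathbf{p}$, we see that the index in
\eqref{ecu index} can be chosen in $J$. The proof of Theorem \ref{Th GB} then
applies unchanged.

For the bound we use a classical theorem of Steinitz (see \cite{Davis}): if a
finite set generates a real vector space of dimension $c$ as a convex cone,
then so does a subset with at most $2c$ elements. Let
$V \subseteq \mathbb{R}^r$ be the span of $\ker(\A)$. The coordinate functions
$z_1, \ldots, z_r$ span the dual space $V^*$ and satisfy $\sum_i d_i z_i = 0$
on $V$. As all the $d_i$ are positive, they generate $V^*$ as a convex cone.
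Choose $J$ with $|J| \leq 2c$ such that the $z_j,\ j \in J$, do the same. If
$\mathbf{z} \in V$ has $z_j \leq 0$ for all $j \in J$, then every linear form
on $V$ is nonpositive at $\mathbf{z}$, whence $\mathbf{z} = 0$.
\end{proof}

Cancellativity enters the proof of Theorem \ref{Th GB} in the division by
$X_i$, and the theorem does not extend to all homogeneous binomial ideals. For
instance, every reduced Gr\"obner basis of
$\langle X_1^2 - X_1X_2,\ X_1X_2 - X_2^2 \rangle$ contains $X_1^2 - X_2^2$ up
to sign, because the least quadratic monomial is $X_1^2$ or $X_2^2$. Yet this
binomial is absent from the given system of generators.

\section{A small example}\label{Sect Ex}

Let $\mathbf{e}_1, \mathbf{e}_2, \mathbf{e}_3$ be the canonical basis of
$\mathbb{Z}^3$, and let $\A \subset \mathbb{Z}^4$ be generated by
$$\mathbf{a}_{2k-1} = (1, \mathbf{e}_k), \qquad
\mathbf{a}_{2k} = (1, -\mathbf{e}_k), \qquad k = 1, 2, 3.$$
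We take all $d_i = 1$. Here
$$\ker(\A) = \big\{(s_1, s_1, s_2, s_2, s_3, s_3) \in \mathbb{Z}^6 \mid
s_1 + s_2 + s_3 = 0 \big\}.$$
Put $P_k = X_{2k-1} X_{2k}$. After removal of their greatest common divisor,
two monomials of equal $\A$-degree become products of the same number of
$P_k$'s. Hence $I_\A = \langle P_1 - P_2,\ P_1 - P_3 \rangle$. For
$i \in \{2k-1, 2k\}$ we get
$$\G_i = \{P_l - P_k \mid l \neq k\},$$
since these two generators have the coprime initial monomials $P_l$, neither
of which divides $P_k$.

The set $\{1, 3, 5\}$ is separating, and no binomial lies, up to sign, in all
of $\G_1, \G_3$ and $\G_5$. So these three bases already give the correct
answer: $I_\A$ has no indispensable binomial. On the other hand, $P_1 - P_2$
lies, up to sign, in $\G_1, \G_2, \G_3$ and $\G_4$. The hypothesis on $J$ in
Corollary \ref{Cor Few} therefore cannot be omitted.

\begin{thebibliography}{10}

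\bibitem{Aoki}
\textsc{S. Aoki, A. Takemura, R. Yoshida.}
\newblock \emph{Indispensable monomials of toric ideals and Markov bases.}
\newblock J. Symbolic Comput. \textbf{43} (2008), 490--507.

\bibitem{CKT}
\textsc{H. Charalambous, A. Katsabekis, A. Thoma.}
\newblock \emph{Minimal systems of binomial generators and the indispensable
complex of a toric ideal.}
\newblock Proc. Amer. Math. Soc. \textbf{135} (2007), 3443--3451.

\bibitem{CTV}
\textsc{H. Charalambous, A. Thoma, M. Vladoiu.}
\newblock \emph{Binomial fibers and indispensable binomials.}
\newblock arXiv:1501.05142.

\bibitem{Davis}
\textsc{C. Davis.}
\newblock \emph{Theory of positive linear dependence.}
\newblock Amer. J. Math. \textbf{76} (1954), 733--746.

\bibitem{Diaconis}
\textsc{P. Diaconis, B. Sturmfels.}
\newblock \emph{Algebraic algorithms for sampling from conditional
distributions.}
\newblock Ann. Statist. \textbf{26} (1998), 363--397.

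\bibitem{Eliahou}
\textsc{S. Eliahou.}
\newblock \emph{Courbes monomiales et alg\`ebre de Rees symbolique.}
\newblock PhD Thesis, Universit\'e de Gen\`eve, 1983.

\bibitem{Ohsugi}
\textsc{H. Ohsugi, T. Hibi.}
\newblock \emph{Toric ideals arising from contingency tables.}
\newblock In: Commutative Algebra and Combinatorics, Ramanujan Math. Soc.
Lect. Notes Ser. \textbf{4} (2007), 91--115.

\bibitem{OV}
\textsc{I. Ojeda, A. Vigneron-Tenorio.}
\newblock \emph{Indispensable binomials in semigroup ideals.}
\newblock Proc. Amer. Math. Soc. \textbf{138} (2010), 4205--4216.
arXiv:0903.1030.

\bibitem{Sturmfels}
\textsc{B. Sturmfels.}
\newblock \emph{Gr\"obner bases and convex polytopes.}
\newblock University Lecture Series \textbf{8}, American Mathematical Society,
Providence, RI, 1996.

\bibitem{Takemura}
\textsc{A. Takemura, S. Aoki.}
\newblock \emph{Some characterizations of minimal Markov basis for sampling
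from discrete conditional distributions.}
\newblock Ann. Inst. Statist. Math. \textbf{56} (2004), 1--17.

\end{thebibliography}
\end{document}
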